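\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\J{{\mathcal J}}
\def\reel{{\rm Re}}
\def\Herm{{\rm Herm}}
\def\tr{{\rm Tr}}
\def\bra{\langle}
\def\ket{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{demo}{\begin{proof}}{\end{proof}}

\begin{document}

\title{Noncommutative ordered spaces: duality and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An order on a compact space $X$ is a closed subset of $X\times X$ which is reflexive, transitive and antisymmetric. This definition can be read literally in the category dual to unital $C^*$-algebras, where the product is a free product. We prove a Gelfand duality for the resulting noncommutative ordered spaces: on every unital $C^*$-algebra, closed orders correspond bijectively to the generating closed matrix cones which contain the constants and are stable under operator monotone functions. The proof gives noncommutative forms of Nachbin's separation theorem and of Strassen's coupling theorem, and Loewner's theorem follows from the case of one generator. We show that these cones are exactly the cones of observables which increase along a unitary evolution, and that maximal causal cones of Lorentzian spectral triples give examples. Finally, a separable unital $C^*$-algebra carries a non-trivial order if and only if it is not a full matrix algebra.
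\end{abstract}

\section{Introduction}

Noncommutative geometry describes a space by an algebra, and a spacetime is a space with a causal order. Before any metric is introduced, a Lorentzian version of the theory must therefore say what a partial order on a noncommutative space is, and how it is encoded in the algebra. The commutative case is well understood. By a theorem of Nachbin \cite{nachbin}, a closed order on a compact space is determined by its continuous non-decreasing functions, and the cones of functions which arise in this way have been characterized algebraically \cite{bes1} (see also \cite{AR,BM}).

Two noncommutative extensions have been proposed for the purposes of causality. Besnard's \emph{isocones} \cite{bes1,bes2} are closed generating cones of self-adjoint elements, stable under all continuous non-decreasing functions. They turn out to be very rigid. In finite dimension they are lexicographic sums over ordinary posets, with an exceptional freedom in the summands $M_2(\CC)$ \cite{bes2}. On an almost-commutative algebra they force causality to disappear at small scale \cite{BB}. The \emph{causal cones} of Franco and Eckstein \cite{FE} are defined by a positivity condition on commutators with a Dirac operator, so they presuppose the metric. It is asked in \cite{bes2} whether they are stable under non-decreasing functions, and the two approaches are compared in \cite{bes3}.

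In both approaches the cone comes first, and the order is whatever the cone induces on states. There is no independent notion of noncommutative order to which the cones could be dual. The choice of axioms is thus a matter of judgement, as is stressed in \cite{bes2}.

We proceed in the opposite direction. The points of a noncommutative space are taken to be the representations of its algebra $A$, as in Takesaki's duality \cite{takesaki}. The square of the space corresponds to the free product $A*A$, and its closed subsets to the quotients of $A*A$. The classical definition of a closed order then applies without change. Our main result (theorem \ref{main}) says that such an order is always determined by its non-decreasing elements, and identifies the cones which occur. They are matrix cones, and the functions which stabilize them are the \emph{operator monotone} ones. No separability, nuclearity or type I hypothesis is needed. The result is a duality for this notion of order, and makes no claim about the saturation conjecture for isocones formulated in \cite{BB}.

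Let us indicate the closest earlier work. Davidson and Kennedy \cite{DK} proved that the order defined on completely positive maps by convex noncommutative functions is a dilation order (see also \cite{KS}). Our theorem \ref{coupling} is in the same spirit, but it concerns an arbitrary cone and dilates both maps to representations. Loewner's theorem \cite{loewner} has been extended to several variables by Agler, McCarthy and Young \cite{AMY}, Pascoe and Tully-Doyle \cite{PT,pascoe} and P\'alfia \cite{palfia}. P\'alfia's proof already combines Schur complements with the Hahn--Banach theorem. These authors treat the coordinatewise order on particular domains, where they obtain exact representation formulas. We treat all closed orders on all $C^*$-algebras, and obtain approximation in norm. The quantum orders of \cite{weaver,KLM} are a different notion, based on bimodules over commutants of von Neumann algebras.

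Section 2 contains the definitions, the statement of the duality theorem and some examples. The theorem is proved in section 3. In section 4 we apply it to operator monotone functions and to causal cones. In section 5 we determine the separable algebras which carry a non-trivial order.

We now fix some notations. Unless otherwise stated, $C^*$-algebras, subalgebras, morphisms and representations are unital. We write $\reel(A)$ for the self-adjoint part of $A$, and $\Herm(n)$ for the hermitian scalar matrices, seen inside $M_n(A)$. An element $a$ is \emph{definite} if $a\ge\epsilon$ or $a\le-\epsilon$ for some $\epsilon>0$. If $\phi:A\to\B(H)$ is linear and $a=(a_{ij})\in M_n(A)$, then $\phi(a)$ is the operator $(\phi(a_{ij}))$ on $H^n$. We abbreviate ``unital completely positive'' as ucp. If $K\subset H$, a map $\phi':A\to\B(H)$ \emph{dilates} $\phi:A\to\B(K)$, and $\phi$ is its \emph{compression}, when $\phi(x)=P_K\phi'(x)|_K$ for all $x$.

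The following standard facts can be found in \cite[chapters 3, 4, 6 and 7]{paulsen}.
\begin{itemize}
\item[(F1)] Every ucp map dilates to a representation. Any such dilation contains the minimal one as a direct summand, and the minimal one is unique up to a unitary fixing the original space.
\item[(F2)] A ucp map which is multiplicative on two $C^*$-subalgebras generating its domain is a $*$-morphism. If a ucp map dilates a representation on $K$, it leaves $K$ invariant.
\item[(F3)] Let $(H_\lambda)$ be an increasing net of finite-dimensional subspaces with dense union in $H$, and let $\phi_\lambda:A\to\B(H_\lambda)$ be ucp. There is a ucp map $\phi:A\to\B(H)$ such that, along a subnet, $\bra\phi_\lambda(x)v,w\ket\to\bra\phi(x)v,w\ket$ for all $x\in A$ and $v,w\in\bigcup H_\lambda$. (Extend $\phi_\lambda$ by a state on $H_\lambda^\perp$ and use weak compactness.)
\item[(F4)] Let $\Omega=(e_1,\ldots,e_n)\in(\CC^n)^n$, where $(e_i)$ is the canonical basis. The formula $\hat\Theta(a)=\bra\Theta(a)\Omega,\Omega\ket$ defines a bijection between bounded linear maps $\Theta:A\to M_n(\CC)$ and bounded functionals on $M_n(A)$. Hermitian maps correspond to hermitian functionals, and completely positive maps to positive functionals. The matrix $\Theta(1)$ and the restriction of $\hat\Theta$ to $\Herm(n)$ determine each other, and $\hat\Theta(1)=\tr\,\Theta(1)$.
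\end{itemize}

\section{Closed orders and Loewner cones}

Let $A*A$ be the full unital free product, and $j_1,j_2$ the two embeddings of $A$ in it. This is the coproduct of $C^*$-algebras, hence the product of noncommutative compact spaces. Its representations $\pi*\rho$ are the pairs $(\pi,\rho)$ of representations of $A$ on one and the same Hilbert space.

\begin{definition}\label{deforder}
A relation $\preceq$ between representations of $A$ on a common Hilbert space is \emph{closed} if there is a closed two-sided ideal ${\mathcal N}$ of $A*A$ such that
$$\pi\preceq\rho\iff(\pi*\rho)({\mathcal N})=0.$$
A closed relation is a \emph{closed preorder} on $A$ if it is reflexive and transitive, and a \emph{closed order} if it is also antisymmetric. An algebra with a closed order is called a \emph{noncommutative compact ordered space}.
\end{definition}

Closed relations are stable under direct sums and simultaneous unitary conjugation. Antisymmetry means that $\pi\preceq\rho\preceq\pi$ implies $\pi=\rho$. An element $a\in\reel(M_n(A))$ is \emph{isotone} if
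$$\pi\preceq\rho\ \Longrightarrow\ \pi(a)\le\rho(a).$$
We write $I_n(\preceq)$ for the set of these elements, and $I(\preceq)$ for the sequence $(I_n(\preceq))_{n\ge1}$.

Conversely, let $S$ be any set of self-adjoint matrices over $A$, of arbitrary sizes. For ucp maps $\phi,\psi:A\to\B(H)$ we put
$$\phi\le_S\psi\iff\forall s\in S,\ \phi(s)\le\psi(s).$$
On representations $\le_S$ is a closed preorder. Its ideal is generated by the entries of the negative parts of the matrices $j_2(s)-j_1(s)$.

\begin{definition}\label{defcone}
A \emph{Loewner cone} of $A$ is a sequence $C=(C_n)_{n\ge1}$ of subsets $C_n\subset\reel(M_n(A))$ such that:
\begin{enumerate}
\item $\Herm(n)\subset C_n$,
\item $C_n+C_n\subset C_n$, and $\alpha^*C_n\alpha\subset C_m$ for every scalar $n\times m$ matrix $\alpha$,
\item if $a\in C_n$ is definite, then $-a^{-1}\in C_n$,
\item $C_n$ is norm-closed.
\end{enumerate}
It is \emph{generating} if $\overline{C_1-C_1}=\reel(A)$.
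\end{definition}

We also write $C$ for the union of the $C_n$. Intersections of Loewner cones are Loewner cones, and $-C$ is one whenever $C$ is. Since $t\mapsto-1/t$ is operator monotone on each of the two open half-lines, any two representations on the same space define a Loewner cone
$$C(\pi,\rho)=\{a\ |\ \pi(a)\le\rho(a)\}.$$
In particular $I(\preceq)$ is always a Loewner cone. We can now state the duality theorem.

\begin{theorem}\label{main}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}
\item The maps $\preceq\ \mapsto I(\preceq)$ and $C\mapsto\ \le_C$ are mutually inverse bijections between the closed preorders on $A$ and the Loewner cones of $A$.
\item The preorder $\le_C$ is an order if and only if $C$ is generating.
\item Let $C$ and $C'$ be Loewner cones of $A$ and $A'$. A $*$-morphism $\theta:A\to A'$ maps $C$ into $C'$ if and only if $\pi\le_{C'}\rho$ implies $\pi\circ\theta\le_C\rho\circ\theta$ for all representations $\pi,\rho$ of $A'$.
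\end{enumerate}
Thus the category of noncommutative compact ordered spaces and order-preserving maps is dually equivalent to the category of $C^*$-algebras equipped with a generating Loewner cone.
\end{theorem}

\underline{Remark}: It follows that $f(a)\in C_n$ whenever $a\in C_n$ and $f$ is continuous and operator monotone on an interval containing the spectrum of $a$. This property can therefore replace axiom 3. Definition \ref{defcone} differs from that of an isocone in two ways: it involves all matrix levels, and ``non-decreasing'' has become ``operator monotone''.

\medskip
Here are some examples.
\begin{enumerate}
\item Let $M$ be a compact Hausdorff space with a closed order, and $B$ a $C^*$-algebra. The continuous non-decreasing maps $M\to\reel(M_n(B))$ form a Loewner cone of ${\mathcal C}(M,B)$. It is generating, because it contains $fb$ for $f$ real non-decreasing and $b\ge0$. For $B=\CC$ its first level is the isocone of $M$. For $B=M_k(\CC)$ it induces the given order on the evaluation maps, so that causality persists at all scales, in contrast with \cite{BB}.
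\item Let $P$ be a finite poset and $A=\bigoplus_{x\in P}M_{n_x}(\CC)$. Intersect the cones $C(\pi,\rho)$ over all pairs for which $\pi$ factors through a summand $x$ and $\rho$ through a summand $y\succ x$. The first level consists of the $a$ such that the spectrum of $a_x$ lies below that of $a_y$ whenever $x\prec y$. It is the lexicographic sum of trivial isocones of \cite{bes2}.
\item In $M_k(\CC)\oplus M_k(\CC)$, the pairs $(a,b)$ with $a\le b$ form a generating Loewner cone. It is not lexicographic if $k\ge2$: the link between the two points identifies their internal spaces.
\end{enumerate}

\section{The duality theorem}

\subsection{Overview}

It is a tautology that $C\subset I(\le_C)$, and that $\pi\preceq\rho$ implies $\pi\le_{I(\preceq)}\rho$. Two converses have to be proved, and both go through ucp maps.

For the first we must produce ordered pairs of representations from the axioms of a cone. In subsection \ref{schursec} we show that Loewner cones are stable under Schur complements, and deduce that if $\phi\le_C\psi$, any dilation of one of the two maps can be matched by a dilation of the other. In subsection \ref{couplingsec} we dilate the two maps in turn until both become representations.

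For the second we must produce isotone elements from an abstract relation. In subsection \ref{sepsec} we compress the relation to finite-dimensional subspaces, where it becomes convex. Transitivity then forces it to be defined by a weak-$*$ closed cone of functionals, and the bipolar theorem applies. Antisymmetry is treated in subsection \ref{endsec}.

\subsection{Schur complements and dilations}\label{schursec}

In this subsection and the next, $C$ is a Loewner cone of $A$.

\begin{lemma}\label{level}
Let $\Theta:A\to M_n(\CC)$ be bounded and hermitian. Then $\hat\Theta\ge0$ on $C_n$ if and only if $\Theta(a)\ge0$ for all $a\in C$.
\end{lemma}
\begin{demo}
Any $v\in(\CC^n)^m$ is of the form $\alpha\Omega$ for a scalar $m\times n$ matrix $\alpha$. For $a\in C_m$ we have $\bra\Theta(a)v,v\ket=\hat\Theta(\alpha^*a\alpha)$ and $\alpha^*a\alpha\in C_n$. The other implication is clear.
\end{demo}

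Write $a\in\reel(M_m(A))$ as a $2\times2$ block matrix, with $a_{11}$ of size $k<m$. If $a_{22}$ is invertible, the Schur complement is $s=a_{11}-a_{12}a_{22}^{-1}a_{21}$, and
\begin{equation}\label{gauss}
a=u^*(s\oplus a_{22})u,\qquad u=\begin{pmatrix}1&0\\a_{22}^{-1}a_{21}&1\end{pmatrix}.
\end{equation}
The order properties of $s$ in the next lemma are classical \cite{AT}.

\begin{lemma}\label{schur}
Suppose that $a\in C_m$ and that $a_{22}$ is negative definite. Then $s\in C_k$ and $a\le s\oplus0$. Moreover $s\le g$ for every $g\in\reel(M_k(A))$ such that $a\le g\oplus0$.
\end{lemma}
\begin{demo}
We have $u^*(g\oplus0)u=g\oplus0$ for all $g$. By (\ref{gauss}), $a\le g\oplus0$ is therefore equivalent to $s\le g$. This proves the two inequalities.

Take a real $\lambda>\|s\|$. The element
$$b=a-(\lambda1_k\oplus0)=u^*((s-\lambda)\oplus a_{22})u$$
belongs to $C_m$ and is negative definite, so $-b^{-1}\in C_m$. Its upper left block $-(s-\lambda)^{-1}$ belongs to $C_k$ and is positive definite. A second use of axiom 3 gives $s-\lambda\in C_k$.
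\end{demo}

\begin{propo}\label{match}
Let $\phi,\psi:A\to\B(K)$ be ucp maps with $\phi\le_C\psi$, and let $H\supset K$.
\begin{enumerate}
\item For every ucp dilation $\phi'$ of $\phi$ on $H$, there is a ucp dilation $\psi'$ of $\psi$ on $H$ with $\phi'\le_C\psi'$.
\item For every ucp dilation $\psi'$ of $\psi$ on $H$, there is a ucp dilation $\phi'$ of $\phi$ on $H$ with $\phi'\le_C\psi'$.
\end{enumerate}
\end{propo}
\begin{demo}
The second statement is the first one for $-C$. To prove the first, suppose to begin with that $H=\CC^m$ and that $K$ is spanned by $e_1,\ldots,e_k$, with $k<m$. We claim that for $a\in C_m$ and $g\in\reel(M_k(A))$,
\begin{equation}\label{key}
a\le g\oplus0\ \Longrightarrow\ \hat\phi'(a)\le\hat\psi(g).
\end{equation}
Indeed, for $\epsilon>0$ the lower right block of $a-\epsilon$ is negative definite. Let $s$ be the Schur complement of $a-\epsilon$. By lemma \ref{schur} we have $s\in C_k$, $a-\epsilon\le s\oplus0$ and $s\le g$. Hence
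$$\hat\phi'(a-\epsilon)\le\hat\phi'(s\oplus0)=\hat\phi(s)\le\hat\psi(s)\le\hat\psi(g),$$
and we let $\epsilon\to0$.

For $x\in\reel(M_m(A))$, put
$$p(x)=\inf\{\hat\psi(g)-\hat\phi'(a)\ |\ g\in\reel(M_k(A)),\ a\in C_m,\ x\le(g\oplus0)-a\}.$$
The pair $g=0$, $a=-\|x\|$ is admissible. Any admissible pair satisfies $a-\|x\|\le g\oplus0$, so (\ref{key}) gives $p(x)\ge-m\|x\|$. Thus $p$ is finite, and it is clearly sublinear. By the Hahn--Banach theorem there is a real linear functional $F\le p$. It has the following properties.
\begin{itemize}
\item If $x\le0$ then $F(x)\le0$. So $F=\hat\psi'$ for a completely positive map $\psi':A\to M_m(\CC)$.
\item For $a\in C_m$ we have $F(-a)\le-\hat\phi'(a)$, that is, $F(a)\ge\hat\phi'(a)$. In particular $F=\hat\phi'$ on $\Herm(m)$, so $\psi'$ is unital. By lemma \ref{level}, $\phi'\le_C\psi'$.
\item We have $F(g\oplus0)\le\hat\psi(g)$ for all $g$, and equality follows on replacing $g$ by $-g$. This says that $\psi'$ dilates $\psi$.
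\end{itemize}

In general, take finite-dimensional subspaces $K_0\subset K$ and $L_0\subset H\ominus K$. Apply the case just treated to the compressions of $\phi,\psi$ to $K_0$ and of $\phi'$ to $K_0\oplus L_0$. By (F3), the resulting maps have a cluster point $\psi':A\to\B(H)$. The two required properties of $\psi'$ can be tested on vectors of the spaces $K_0\oplus L_0$, so they pass to the limit.
\end{demo}

\subsection{From cones to orders}\label{couplingsec}

Strassen's theorem \cite{strassen} says that two probability measures on a compact ordered space are ordered by the non-decreasing functions if and only if they are the marginals of a measure carried by the graph of the order. Here is its noncommutative form. Alternating dilations, which we use in the proof, are a known device: see for instance \cite{DKa}.

\begin{theorem}\label{coupling}
Two ucp maps $\phi,\psi:A\to\B(K)$ satisfy $\phi\le_C\psi$ if and only if they dilate to representations $\pi,\rho$ on a common Hilbert space $H\supset K$ such that $\pi\le_C\rho$.
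\end{theorem}
\begin{demo}
The condition is clearly sufficient. Suppose that $\phi\le_C\psi$, and put $(H_0,\phi_0,\psi_0)=(K,\phi,\psi)$. We construct increasing spaces $H_r$ and ucp maps $\phi_r\le_C\psi_r$ on $H_r$, each pair dilating the previous one. For $r$ odd, let $\phi_r$ be a representation dilating $\phi_{r-1}$, and obtain $\psi_r$ from proposition \ref{match}. For $r$ even, let $\psi_r$ be a representation dilating $\psi_{r-1}$, and obtain $\phi_r$ from the same proposition.

Let $H$ be the completion of $\bigcup H_r$. There are unique ucp maps $\pi,\rho:A\to\B(H)$ which dilate all the $\phi_r$ and all the $\psi_r$ respectively, and $\pi\le_C\rho$. For $r$ odd, $\pi$ leaves $H_r$ invariant by (F2), and restricts there to the representation $\phi_r$. These spaces have dense union, so $\pi$ is a representation. The even indices give the same conclusion for $\rho$.
\end{demo}

We deduce an interpolation theorem.

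\begin{theorem}\label{sandwich}
Let $f,g\in\reel(M_n(A))$, and suppose that $\pi(f)\le\rho(g)$ for all representations $\pi\le_C\rho$. Then for every $\epsilon>0$ there is $h\in C_n$ with
$$f-\epsilon\le h\le g+\epsilon.$$
\end{theorem}
\begin{demo}
If this fails for some $\epsilon$, then $(f,-g)$ is not in the closure of the convex cone
$$\{(h-y,-h-z)\ |\ h\in C_n,\ y\ge0,\ z\ge0\}\subset\reel(M_n(A))^2.$$
Separating this point from the cone, we obtain positive functionals $\hat\Phi,\hat\Psi$ on $M_n(A)$ such that $\hat\Phi\le\hat\Psi$ on $C_n$ and $\hat\Phi(f)>\hat\Psi(g)$.

The two functionals agree on $\Herm(n)$, so the completely positive maps $\Phi,\Psi$ have the same value $T\neq0$ at $1$. Their values are supported on the range $K$ of $T$. On $K$, define the ucp maps $\phi=T^{-1/2}\Phi(\cdot)T^{-1/2}$ and $\psi=T^{-1/2}\Psi(\cdot)T^{-1/2}$. They satisfy $\phi\le_C\psi$ by lemma \ref{level}. Let $\pi\le_C\rho$ be given by theorem \ref{coupling}, and put $v=(T^{1/2}e_1,\ldots,T^{1/2}e_n)\in K^n$. Then
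$$\hat\Phi(f)=\bra\pi(f)v,v\ket\le\bra\rho(g)v,v\ket=\hat\Psi(g),$$
a contradiction.
\end{demo}

\begin{cor}\label{distance}
For every $f\in\reel(M_n(A))$,
$${\rm dist}(f,C_n)=\frac12\sup_{\pi\le_C\rho}\|(\pi(f)-\rho(f))_+\|,$$
the supremum being over pairs of representations. In particular $I(\le_C)=C$.
\end{cor}
\begin{demo}
Call $d$ the right-hand side. If $h\in C_n$ and $\pi\le_C\rho$, then $\pi(f)-\rho(f)\le2\|f-h\|$. So $d\le{\rm dist}(f,C_n)$. Conversely, theorem \ref{sandwich} applies to $f-d$ and $f+d$, and gives $h\in C_n$ with $\|f-h\|\le d+\epsilon$. The last assertion follows since $C_n$ is closed.
\end{demo}

\subsection{From orders to cones}\label{sepsec}

We come to the noncommutative form of Nachbin's separation theorem.

\begin{theorem}\label{separation}
Let $\preceq$ be a closed preorder on $A$, and let $\pi,\rho$ be representations on the same Hilbert space. If $\pi(a)\le\rho(a)$ for every isotone matrix $a$, then $\pi\preceq\rho$.
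\end{theorem}

The proof occupies the rest of this subsection. Let $C=I(\preceq)$ and $E=(A*A)/{\mathcal N}$, and keep the notation $j_1,j_2$ for the two morphisms $A\to E$. Fix $n$ and put
$$R=\{(\Gamma\circ j_1,\Gamma\circ j_2)\ |\ \Gamma:E\to M_n(\CC)\mbox{ is ucp}\}.$$
This set is convex, and compact for pointwise convergence. By (F1), it consists of the compressions to $\CC^n$ of the pairs $\pi\preceq\rho$.

\begin{lemma}\label{glue}
$R$ is a reflexive and transitive relation on the ucp maps $A\to M_n(\CC)$.
\end{lemma}
\begin{demo}
Reflexivity follows from (F1). Suppose that $(\phi,\psi)$ is the compression of $\pi_1\preceq\rho_1$, and that $(\psi,\chi)$ is the compression of $\pi_2\preceq\rho_2$. Both $\rho_1$ and $\pi_2$ dilate $\psi$. Let $\mu$ be the minimal dilation of $\psi$, acting on $M\supset\CC^n$. After conjugating each pair by a unitary fixing $\CC^n$, we may assume that $\rho_1=\mu\oplus\nu_1$ on $M\oplus L_1$ and that $\pi_2=\mu\oplus\nu_2$ on $M\oplus L_2$.

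On $M\oplus L_1\oplus L_2$ we then have
$$\pi_1\oplus\nu_2\ \preceq\ \mu\oplus\nu_1\oplus\nu_2\ \preceq\ \rho_2\oplus\nu_1,$$
where $\pi_1$ acts on $M\oplus L_1$ and $\rho_2$ on $M\oplus L_2$. Here we used $\nu_i\preceq\nu_i$ and stability under direct sums. The two extreme terms are related by transitivity, and they dilate $\phi$ and $\chi$.
\end{demo}

Let $X=\reel(M_n(A))$. In the dual of $X$, consider
$$\Delta=\{\hat\psi-\hat\phi\ |\ (\phi,\psi)\in R\},\qquad Q=\RR_+\Delta.$$
The set $\Delta$ is convex, weak-$*$ compact and contains $0$, and $Q$ is a convex cone. The next two lemmas follow the argument by which Dubra, Maccheroni and Ok \cite{DMO} represent closed preorders on probability measures.

\begin{lemma}\label{cancel}
If $\phi,\psi:A\to M_n(\CC)$ are ucp and $\hat\psi-\hat\phi\in Q$, then $(\phi,\psi)\in R$.
\end{lemma}
\begin{demo}
Write $\psi-\phi=t(\psi_0-\phi_0)$ with $t\ge0$ and $(\phi_0,\psi_0)\in R$. Fix $0<\epsilon<1$, and take an integer $r$ so large that $\eta=(1-\epsilon)t/r\le\epsilon$. For $0\le k\le r$, put
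$$\theta_k=\epsilon\phi_0+(1-\epsilon)\Big(\big(1-\tfrac kr\big)\phi+\tfrac kr\psi\Big).$$
Since $\eta\le\epsilon$, the map $\kappa_k=(\theta_k-\eta\phi_0)/(1-\eta)$ is ucp. As $\theta_{k+1}-\theta_k=\eta(\psi_0-\phi_0)$, we have
$$(\theta_k,\theta_{k+1})=\eta(\phi_0,\psi_0)+(1-\eta)(\kappa_k,\kappa_k)\in R.$$
By transitivity $(\theta_0,\theta_r)\in R$. This pair tends to $(\phi,\psi)$ as $\epsilon\to0$, and $R$ is closed.
\end{demo}

\begin{lemma}\label{closed}
$Q$ is weak-$*$ closed.
\end{lemma}
\begin{demo}
Let $\omega\in Q$ with $\|\omega\|\le1$. Its Jordan decomposition reads $\omega=\hat\Psi-\hat\Phi$, with $\Phi,\Psi$ completely positive and $\hat\Psi(1)\le1$. Since $\omega$ vanishes on $\Herm(n)$, we have $\Phi(1)=\Psi(1)=:T$. Moreover $\tr\,T\le1$, so $T\le1$.

Choose a state $\tau$ of $A$ and add $\tau(\cdot)(1-T)$ to both maps. We obtain ucp maps $\phi,\psi$ with $\omega=\hat\psi-\hat\phi$. By lemma \ref{cancel}, $\omega\in\Delta$. Thus $Q$ and $\Delta$ have the same intersection with the unit ball, and this intersection is weak-$*$ compact. Since $Q$ is a convex cone, the Krein--\v Smulian theorem shows that it is weak-$*$ closed.
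\end{demo}

\begin{lemma}\label{polar}
If $a\in X$ and $\omega(a)\ge0$ for all $\omega\in Q$, then $a\in C_n$.
\end{lemma}
\begin{demo}
Let $\pi\preceq\rho$ act on $H$, and let $v=(v_1,\ldots,v_n)\in H^n$. Define $V:\CC^n\to H$ by $Ve_i=v_i$. After scaling $v$ we can assume that $\|V\|\le1$. Let $\tau$ be a vector state of the representation $\pi*\pi$ of $E$, so that $\tau\circ j_1=\tau\circ j_2$. The map
$$\Gamma(e)=V^*(\pi*\rho)(e)V+\tau(e)(1-V^*V)$$
is ucp on $E$. The value at $a$ of the corresponding element of $\Delta$ is $\bra(\rho(a)-\pi(a))v,v\ket$. This number is therefore non-negative, and $a$ is isotone.
\end{demo}

We can now prove theorem \ref{separation}. Let $\phi,\psi:A\to M_n(\CC)$ be ucp with $\phi\le_C\psi$. By lemma \ref{polar}, the functional $\hat\psi-\hat\phi$ is non-negative at every point where all the elements of $Q$ are. By lemma \ref{closed} and the bipolar theorem it belongs to $Q$. Hence $(\phi,\psi)\in R$ by lemma \ref{cancel}.

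Now let $\pi\le_C\rho$ be representations on $H$. For each finite-dimensional $K\subset H$, what precedes gives a ucp map $\Gamma_K:E\to\B(K)$ such that $\Gamma_K\circ j_1$ and $\Gamma_K\circ j_2$ are the compressions of $\pi$ and $\rho$. By (F3) there is a ucp map $\Gamma:E\to\B(H)$ with $\Gamma\circ j_1=\pi$ and $\Gamma\circ j_2=\rho$. By (F2) it is a representation. So $\pi*\rho$ factors through $E$, which means that $\pi\preceq\rho$. \qed

\subsection{End of the proof}\label{endsec}

The first part of theorem \ref{main} is the conjunction of corollary \ref{distance} and theorem \ref{separation}. The third part is a restatement of the equality $C'=I(\le_{C'})$. For the second part we need one more lemma.

\begin{lemma}\label{span}
Let $C$ be a Loewner cone, and $B$ the closed complex span of $C_1$. Then $B$ is a $C^*$-subalgebra of $A$, and the closed span of $C_n$ is $M_n(B)$.
\end{lemma}
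\begin{demo}
The second assertion follows by polarization from axiom 2, applied to columns and to rows. For $a\in C_n$ and $t>0$ small, $a-1/t$ is definite, so $C_n$ contains
$$-(a-1/t)^{-1}=t+t^2a+t^3a^2+O(t^4).$$
Hence $a^2\in M_n(B)$. Applying this to sums, we get $ab+ba\in M_n(B)$ for $a,b\in C_n$, and then for all $a,b\in M_n(B)$. Take $n=2$, $a=xe_{11}$ and $b=ye_{12}$, with $x,y\in B$. Then $ab+ba=xye_{12}$, so $xy\in B$.
\end{demo}

By this lemma, $\pi\le_C\rho\le_C\pi$ holds exactly when $\pi$ and $\rho$ agree on $B$. If $C$ is generating then $B=A$, and $\le_C$ is antisymmetric. Conversely, suppose that $\le_C$ is antisymmetric. The sets $\reel(M_n(B))$ form a Loewner cone whose preorder is agreement on $B$, hence equality. By the first part of the theorem this cone is $I(=)$, so $B=A$. Theorem \ref{main} is proved. \qed

\medskip
The symmetric case deserves a separate statement. It strengthens the known fact that epimorphisms of $C^*$-algebras are surjective \cite{reid}.

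\begin{cor}
Every closed equivalence relation on the representations of $A$ is of the form $\pi|_B=\rho|_B$ for a unique $C^*$-subalgebra $B$ of $A$.
\end{cor}
\begin{demo}
By theorem \ref{main} the relation is $\le_C$ for some $C$. Being symmetric, it is agreement on the algebra $B$ of lemma \ref{span}. It determines $B$, again by theorem \ref{main}, applied to the cone $(\reel(M_n(B)))_n$.
\end{demo}

\section{Some consequences}

\subsection{Operator monotone functions}

Let $S$ be a set of self-adjoint matrices over $A$. Call ${\mathcal R}(S)$ the set of matrices obtained from $S$ and the hermitian scalar matrices by finitely many operations of the following kinds: sums, maps $a\mapsto\alpha^*a\alpha$, and maps $a\mapsto-a^{-1}$ applied to definite elements. These are the rational expressions in $S$ which are monotone for an evident reason. The duality theorem says that, up to approximation, there is no other reason.

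\begin{theorem}\label{generation}
An element $f\in\reel(M_n(A))$ is isotone for $\le_S$ if and only if it is a norm limit of elements of ${\mathcal R}(S)$.
\end{theorem}
\begin{demo}
Definite elements form an open set on which inversion is continuous, so the closure $C$ of ${\mathcal R}(S)$ is a Loewner cone. It is contained in the Loewner cone $I(\le_S)$. Since $S\subset C$, we also have $I(\le_S)\subset I(\le_C)=C$.
\end{demo}

When $A$ is generated by self-adjoint elements $S=\{x_1,\ldots,x_d\}$, its representations are the tuples of operators satisfying the relations of $A$. Theorem \ref{generation} then describes the monotone functions of such tuples, whatever the relations are. For instance, let $M\subset\RR^d$ be any compact set and $A={\mathcal C}(M)$. We obtain a description of the continuous functions $f$ such that $f(X)\le f(Y)$ whenever $X$ and $Y$ are commuting self-adjoint tuples of Hilbert space operators, with joint spectra in $M$ and $X_i\le Y_i$ for all $i$.

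\underline{Remark}: Let us see how Loewner's theorem comes out. Take $A={\mathcal C}([-1,1])$ and $S=\{x\}$. By induction, each element of ${\mathcal R}(S)$ is a rational matrix function without poles on $[-1,1]$, hermitian there, and with non-negative imaginary part on the upper half-plane. In the scalar case its partial fraction expansion reads
$$r(x)=r(0)+\int_{[-1,1]}\frac{x}{1-tx}\,d\mu(t),$$
with $\mu$ positive and finitely supported. The mass of $\mu$ is at most $3(r(1/2)-r(0))$. By theorem \ref{generation} and weak compactness, every continuous operator monotone function on $[-1,1]$ is given on $]-1,1[$ by the same formula, for some positive measure $\mu$.

This example also shows why representations cannot be replaced by pure states in theorem \ref{main}. The operator monotone functions and the non-decreasing functions induce the same order on the points of $[-1,1]$, although they are the first levels of different Loewner cones.

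\subsection{Causal cones}

A Lorentzian spectral triple in the sense of \cite{FE} includes a unital $*$-algebra ${\mathcal A}\subset\B(H)$, a Dirac operator $D$ having bounded commutators with ${\mathcal A}$, and a fundamental symmetry $\J$ commuting with ${\mathcal A}$. The map $\delta(a)=-\J[D,a]$ satisfies the Leibniz rule. A causal cone is a convex cone of self-adjoint elements with $\delta(a)\ge0$, which contains the constants and has dense span.

\begin{propo}\label{causal}
Let ${\mathcal A}$ be a dense unital $*$-subalgebra of a $C^*$-algebra $A\subset\B(H)$, stable under inversion in $A$. Let $\delta:{\mathcal A}\to\B(H)$ be a derivation. The sets
$$C_n=\overline{\{a\in M_n({\mathcal A})\ |\ a=a^*,\ \delta(a)\ge0\}}$$
form a Loewner cone of $A$.
\end{propo}
\begin{demo}
Only axiom 3 needs a proof. By (\ref{gauss}) and induction on the size, a definite matrix $a$ over ${\mathcal A}$ has its inverse over ${\mathcal A}$. The Leibniz rule gives $\delta(-a^{-1})=a^{-1}\delta(a)a^{-1}$, which is positive if $\delta(a)$ is. We pass to the closure by continuity of inversion.
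\end{demo}

Thus, if ${\mathcal A}$ is stable under inversion and a causal cone exists, the closure of the maximal causal cone is the first level of a noncommutative compact ordered space. In particular it is stable under operator monotone functions. This is the positive part of the answer to the question of \cite{bes2} recalled in the introduction.

Stability under all non-decreasing functions cannot be expected. Consider smooth $M_2(\CC)$-valued functions on Minkowski space, with zero internal Dirac operator. Causal elements and their uniform limits are non-decreasing in time, and a function of time alone is causal when it is non-decreasing. Such a function can join matrices $0\le X\le Y$ with $X^2\not\le Y^2$, and then its square is not non-decreasing.

The condition $\delta(a)\ge0$ can be written $i[P,a]\ge0$, where $P=i\J D$ is self-adjoint. In integrated form, conditions of this kind account for all closed preorders.

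\begin{theorem}\label{flow}
A sequence $C=(C_n)$ is a Loewner cone of $A$ if and only if there are a faithful representation $\nu$ of $A$ and a self-adjoint operator $P$ on the same space such that, for every $n$,
$$C_n=\{a\in\reel(M_n(A))\ |\ t\mapsto e^{itP}\nu(a)e^{-itP}\mbox{ is non-decreasing}\}.$$
Here $P$ acts diagonally on the $n$ copies of the space.
\end{theorem}
\begin{demo}
Put $\nu_t=e^{itP}\nu(\cdot)e^{-itP}$. The right-hand side is the intersection of the cones $C(\nu_s,\nu_t)$ for $s\le t$, so it is a Loewner cone.

Conversely, let $C$ be a Loewner cone, and let $\pi*\rho$ be a faithful representation, on a space $H$, of the quotient $E$ of $A*A$ attached to $\le_C$. By theorem \ref{main}, $a\in C$ if and only if $j_1(a)\le j_2(a)$ over $E$. Hence $C=C(\pi,\rho)$. The morphism $j_1:A\to E$ is injective by reflexivity, so $\pi$ is faithful. On $L^2(\RR,H)$, let $\nu$ act as $\pi$ on the negative half-line and as $\rho$ on the positive one, and let $(e^{itP}\xi)(s)=\xi(s+t)$. For $t<t'$, the operator $\nu_{t'}(a)-\nu_t(a)$ is multiplication by $\rho(a)-\pi(a)$ on the interval $]-t',-t[$, and by $0$ elsewhere.
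\end{demo}

The operator $P$ constructed here does not in general have bounded commutators with a dense subalgebra. We do not claim that every order comes from a spectral triple.

\section{Egalitarian algebras}

Borrowing a term from \cite{bes3}, we call $A$ \emph{egalitarian} if equality is the only closed order on it. By theorem \ref{main}, $A$ fails to be egalitarian exactly when there are two representations $\pi\neq\rho$ such that $C(\pi,\rho)$ is generating.

\begin{theorem}\label{egal}
A separable $C^*$-algebra is egalitarian if and only if it is isomorphic to $M_n(\CC)$ for some $n$.
\end{theorem}

We will use three classical results.
\begin{itemize}
\item (Rosenberg \cite{rosenberg}) A separable $C^*$-algebra with a single class of irreducible representations is isomorphic to the algebra of compact operators on some Hilbert space.
\item (Voiculescu \cite{voiculescu}) Let $\pi,\rho$ be faithful representations of a separable $C^*$-algebra on separable Hilbert spaces, whose ranges contain no non-zero compact operator. There is a unitary $U$ such that $U\rho(x)U^*-\pi(x)$ is compact for all $x$.
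\item (Loring \cite{loring}) The non-unital algebra ${\mathcal C}_0(]0,1],M_n(\CC))$ is projective: every $*$-morphism from it to a quotient $A/J$ lifts to $A$.
\end{itemize}

\begin{demo}
\emph{Matrix algebras are egalitarian.} Let $C$ be a generating Loewner cone of $M_n(\CC)$, and let $\pi\le_C\rho$. The cone $C_1$ has non-empty interior, so it has an interior point $a$ whose largest eigenvalue $\lambda$ is simple. Call $p_0$ the corresponding eigenprojection.

For unitaries $u$ close to $1$, the element $b=uau^*$ is in $C_1$, so that
$$0\le\lambda-\rho(b)\le\lambda-\pi(b).$$
Comparing kernels, we get $\pi(p)\le\rho(p)$ for $p=up_0u^*$. Thus the real-analytic map $p\mapsto(1-\rho(p))\pi(p)$ vanishes on a non-empty open subset of the connected manifold of rank one projections. It therefore vanishes identically.

If $p_1,\ldots,p_n$ are rank one projections with sum $1$, the operators $\rho(p_i)-\pi(p_i)$ are positive and have sum $0$, so they are all zero. Hence $\pi=\rho$.

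\medskip
Now suppose that $A$ is separable and is not a matrix algebra, and let $J$ be a maximal ideal of $A$. There are two cases.

\medskip
\emph{First case: $A/J$ is infinite-dimensional.} This quotient is simple, unital and separable. Its irreducible representations are faithful, act on separable spaces, and have no non-zero compact operator in their ranges. By Rosenberg's theorem two of them are inequivalent. View them as representations $\pi,\rho$ of $A$. By Voiculescu's theorem we may assume that they act on the same space $H$, and that $d=\rho-\pi$ takes its values in the compact operators $\K(H)$.

We claim that $d$ maps $\reel(A)$ onto $\reel(\K(H))$. Since $\pi$ and $\rho$ are irreducible and inequivalent, $(\pi\oplus\rho)(A)''=\B(H)\oplus\B(H)$. Let $k$ be a self-adjoint compact contraction. By Kaplansky's density theorem there is a net $(x_\lambda)$ in the unit ball of $\reel(A)$ such that $\pi(x_\lambda)\to0$ and $\rho(x_\lambda)\to k$ ultraweakly. Then $d(x_\lambda)\to k$ in the weak topology of the Banach space $\K(H)$. By convexity, $k$ is in the norm closure of the image under $d$ of the unit ball of $\reel(A)$. The claim follows by successive approximations, as in the open mapping theorem.

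Given $x\in\reel(A)$, choose $y\in\reel(A)$ with $d(y)=|d(x)|$. Then $y$ and $x+y$ belong to $C(\pi,\rho)$, and their difference is $x$. So this cone is generating, while $\pi\neq\rho$.

\medskip
\emph{Second case: $A/J=M_n(\CC)$, and $J\neq0$.} Let $q:A\to M_n(\CC)$ be the quotient map. By Loring's theorem, evaluation at $1$ lifts to a non-unital $*$-morphism $\kappa:{\mathcal C}_0(]0,1],M_n(\CC))\to A$. For $m\in M_n(\CC)$, let $\theta(m)$ be the image under $\kappa$ of the function $t\mapsto tm$. Then $q(\theta(m))=m$.

Let $\rho$ be an infinite multiple of a faithful representation of $A$, acting on $H$, and put $f=\rho(\theta(1))$. We have $0\le f\le1$. On the essential subspace of $\rho\circ\kappa$, this representation extends to the multiplier algebra, which contains the constant matrices. The orthogonal complement of the essential subspace is zero or infinite-dimensional, so it also carries a representation of $M_n(\CC)$. We obtain in this way a representation $\mu$ of $M_n(\CC)$ on $H$, commuting with $f$, such that $\rho(\theta(m))=f\mu(m)$ for all $m$.

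Put $\pi=\mu\circ q$. It vanishes on $J$, so $\pi\neq\rho$, and $C(\pi,\rho)$ contains the positive elements of $J$. For $m\ge0$ we have
$$\rho(\theta(m))=f\mu(m)\le\mu(m)=\pi(\theta(m)),$$
so $C(\pi,\rho)$ also contains $-\theta(m)$. These two families span $A$.
\end{demo}

In particular, UHF algebras, irrational rotation algebras and Cuntz algebras all carry non-trivial closed orders, although they are simple.

\underline{Remark}: Theorem \ref{egal} makes no exception for $n=2$. The non-trivial isocones of $M_2(\CC)$ found in \cite{bes1} satisfy all the conditions of definition \ref{defcone} which concern the first level alone, but they are not first levels of Loewner cones. The matrix levels are therefore indispensable in theorem \ref{main}.

\section{Conclusion and outlook}

The first step of the program set out in \cite{bes2} was to say what a noncommutative ordered space is. Theorems \ref{main} and \ref{flow} show that three answers coincide: a closed order on the representations, a generating matrix cone stable under operator monotone functions, and a generating cone of observables which increase along a unitary evolution. The first is the literal translation of the classical definition. The second is close to Besnard's axioms, and the third to the condition of Franco and Eckstein. By theorem \ref{egal}, non-trivial examples exist on every separable algebra except those which represent a single point.

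Several questions remain. One would like to recognize, from the order alone, the cones which come from a derivation as in proposition \ref{causal}. This should be a noncommutative form of the requirement that related events be joined by causal curves. The next step of the program is to incorporate the conformal factor, and the present framework suggests attaching to each pair $\pi\preceq\rho$ a family of admissible proper time operators. Finally, the closed orders on finite-dimensional algebras, which are natural candidates for noncommutative causal sets, go beyond lexicographic sums and have yet to be classified.

\end{document}
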